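\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\eqs}{\equiv_*}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\IP}{IP}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Where trace inequalities become undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how simple a family of dimension-free trace inequalities can be if its validity is undecidable. One matrix and products of two traces suffice. For homogeneous inequalities products of three traces suffice, and for several matrices degree four suffices. All three bounds are optimal. We then bound the matrix powers that may occur, and show that the resulting problem is equivalent to deciding whether a semialgebraic set, in an explicit dimension, has an integer point. We prove that the latter problem is undecidable in dimension four. Consequently, inequalities in $\tr(A),\dots,\tr(A^d)$ are decidable for $d\le5$ and undecidable for $d\ge10$. Nonnegativity on the limit Vandermonde cell $\Pi_d$ is decidable for $d\le4$ and undecidable for $d\ge9$, which improves the bound $23$ of Debus and Schabert.
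\end{abstract}
\maketitle

\section{Introduction}
The inequality
\[\tr(A^2)\tr(A^6)-[\tr(A^4)]^2\ge0\]
holds for real symmetric matrices of every size. Acevedo, Blekherman, Debus and Riener \cite{ABDR} proved that no algorithm recognizes all valid inequalities of this kind in several matrices. The example is special in several ways. It involves one matrix, it multiplies at most two traces at a time, and it uses only low powers. Which restrictions of this sort make the problem decidable?

A \emph{trace polynomial} is a polynomial with rational coefficients in the symbols $\tr(X_i^j)$, $j\ge1$. It is \emph{nonnegative} if its values at real symmetric matrices of all sizes are nonnegative. Its \emph{length} is the largest number of traces in one of its monomials, and its \emph{degree} is its degree in the matrix entries. It is \emph{even} if only even $j$ occur, and \emph{multihomogeneous} if it is homogeneous in each matrix. A trace polynomial in one matrix is a \emph{symmetric function} of the eigenvalues, that is, a polynomial in the power sums $p_j(x)=\sum_ix_i^j$. We call a homogeneous symmetric function a \emph{form}. The example is the even form $p_2p_6-p_4^2$, of length $2$ and degree $8$.

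The \emph{limit Vandermonde cell} $\Pi_d$ of \cite{ABDR} is the closure of the set of points $(p_2(y),\dots,p_d(y))$, where $y$ runs over all finite probability vectors. Through $y_i=x_i^2$, testing polynomials for nonnegativity on $\Pi_d$ amounts to testing forms in $p_2,p_4,\dots,p_{2d}$.

\subsection{Earlier work and precise statements}
The proof in \cite{ABDR} adapts a reduction of Hatami and Norin \cite{HN}, see also \cite{BRW}. It uses the powers $2,4,6$ of nine matrices, where nine is the number of unknowns in the Matiyasevich--Jones theorem \cite{Jones}. The case of one matrix was left open. It was settled by Debus and Schabert \cite{DS}, who proved undecidability for forms in $p_2,p_4,\dots,p_{46}$, and thus on $\Pi_{23}$. They report an independent proof for inhomogeneous symmetric functions by Jin \cite{Jin}, and a more general undecidability statement of Riener. In \cite{DS} and \cite{Jin} integers are stored as multiplicities of prescribed eigenvalues, and we use this idea as well. The reductions in \cite{ABDR,DS} substitute traces into a Diophantine polynomial, so their length grows with its degree.

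Our first result determines the threshold for the length.

\begin{theorem}\label{thm:length}
\begin{enumerate}
\item[(a)] Nonnegativity is undecidable for even symmetric functions of length at most $2$. It is decidable for trace polynomials of length at most $1$.
\item[(b)] Nonnegativity is undecidable for even forms of length at most $3$. It is decidable for multihomogeneous trace polynomials of length at most $2$.
\end{enumerate}
\end{theorem}

In both cases the undecidable instances have bounded degree. For several matrices, the least degree at which undecidability occurs is $4$ (Proposition \ref{prop:quartic}).

Next we restrict the powers. An \emph{exponent set} is a set $E=\{1,2,\dots,d\}$ with $d\ge2$, or $E=\{2,4,\dots,2d\}$ with $d\ge1$. Its \emph{weight} $k(E)$ is $\lfloor d/2\rfloor-1$ in the first case and $\lfloor(d-1)/2\rfloor$ in the second. A trace polynomial in $X_1,\dots,X_r$ has \emph{type} $(E_1,\dots,E_r)$ if it involves only symbols $\tr(X_i^j)$ with $j\in E_i$. We write $\IP(k)$ for the following problem.
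\begin{itemize}
\item[{\footnotesize Instance:}] A semialgebraic set $S\subset\R^k$, described by polynomials with integer coefficients.
\item[{\footnotesize Question:}] Is $S\cap\Z^k$ empty?
\end{itemize}

\begin{theorem}\label{thm:equiv}
Let $k=k(E_1)+\dots+k(E_r)$. The following problems are equivalent under computable many-one reductions:
\begin{enumerate}
\item[(i)] nonnegativity of trace polynomials of type $(E_1,\dots,E_r)$;
\item[(ii)] nonnegativity of multihomogeneous trace polynomials of this type;
\item[(iii)] $\IP(k)$.
\end{enumerate}
\end{theorem}

The problem $\IP(k)$ is decidable for $k\le1$, by real root isolation. In general it contains Hilbert's tenth problem in $k$ unknowns, over $\N$ and over $\Z$. Sun \cite{Sun1} recently proved undecidability with eight unknowns over $\N$. According to \cite{Sun2}, Sun and Xie have reached five unknowns over $\Z$, which gives the undecidability of $\IP(5)$. We know their work only through this report and do not use it. Inequalities allow us to go one dimension lower.

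\begin{theorem}\label{thm:four}
The problem $\IP(4)$ is undecidable.
\end{theorem}

Theorems \ref{thm:equiv} and \ref{thm:four} immediately give the following.

\begin{corollary}\label{cor:table}
The status of the nonnegativity problem, with or without multihomogeneity, is given by this table.
\begin{center}\small\upshape
\begin{tabular}{l|cccc}
 & decidable & $\Leftrightarrow\IP(2)$ & $\Leftrightarrow\IP(3)$ & undecidable\\ \hline
one matrix, powers $1,\dots,d$ & $d\le5$ & $d=6,7$ & $d=8,9$ & $d\ge10$\\
one matrix, powers $2,4,\dots,2d$ & $d\le4$ & $d=5,6$ & $d=7,8$ & $d\ge9$\\
$r$ matrices, powers $2,4,6$ & $r=1$ & $r=2$ & $r=3$ & $r\ge4$
\end{tabular}
\end{center}
The second row also describes nonnegativity of polynomials on $\Pi_d$.
\end{corollary}

We do not decide $\IP(2)$ or $\IP(3)$, see Section \ref{sec:conclusion}.

Two classical theorems are used throughout. The first is effective quantifier elimination over $\R$ \cite{BPR}. The second is the Davis--Putnam--Robinson--Matiyasevich theorem \cite{Mat}: every recursively enumerable subset of $\N=\{0,1,\dots\}$ has the form $\{a:P(a,z)=0\text{ for some }z\in\N^m\}$ with an integer polynomial $P$. In particular, it is undecidable whether an integer polynomial has an integer zero.

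For a polynomial $h$ with $h(0)=0$ we write $\langle h\rangle=\sum_ih(x_i)$. This is a symmetric function of length at most one. We often use that $\dist(\cdot,\Z)$ is subadditive.

\section{Trace polynomials of small length or degree}\label{sec:length}
A trace polynomial of length at most one has the form $c+\sum_i\tr h_i(X_i)$ with $h_i(0)=0$. Since eigenvalues may be repeated at will, it is nonnegative if and only if $c\ge0$ and each $h_i$ is nonnegative on $\R$. A multihomogeneous trace polynomial of length two that involves more than one matrix is a single monomial $c\tr(X^a)\tr(Y^b)$. Theorem \ref{thm:length} therefore follows from the next two results.

\begin{theorem}\label{thm:family}
For every recursively enumerable $\mathcal A\subset\N$ there are even symmetric functions $F_0,F_1,F_2$ of length at most $2$ such that, for $a\in\N$, the function $F_0+aF_1+a^2F_2$ is nonnegative if and only if $a\notin\mathcal A$. The same holds with even forms of a common degree and of length at most $3$.
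\end{theorem}

\begin{theorem}\label{thm:tworow}
Nonnegativity of forms of length at most $2$ is decidable.
\end{theorem}

\subsection{Proof of Theorem \ref{thm:family}}
With length two we can square linear equations, but not quadratic ones. We encode the latter by the equality case of the Cauchy--Schwarz inequality. This requires a suitable normal form.

\begin{lemma}\label{lem:normal}
There are integer linear forms $\ell_h(y_0,\dots,y_r)$, a set $J\subset\{1,\dots,r\}$ and a map $\sigma:J\to\{1,\dots,r\}$ such that the finite system
\begin{equation}\label{eq:system}
y_0=1,\qquad y_1=a,\qquad \ell_h(y)=0\ \text{ for all }h,\qquad y_j=y_{\sigma(j)}^2\ \text{ for }j\in J
\end{equation}
has the following properties. If $a\notin\mathcal A$, it has no solution in $\N^{r+1}$. If $a\in\mathcal A$, then for every positive integer $T$ it has a solution in $\N^{r+1}$ with all $y_j=O_a(T^2)$, and with $y_{\sigma(j)}\ge T$ for $j\in J$.
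\end{lemma}
\begin{proof}
Write a Diophantine equation for $\mathcal A$ with nonnegative coefficients on both sides. Introduce unknowns for all intermediate sums and products, and use $2zz'=(z+z')^2-z^2-z'^2$. This gives linear equations and equations $z'=z^2$. Replace each of the latter, using six new unknowns, by
\[t_1=t_0+z,\quad t_2=t_1+z,\quad s_i=t_i^2\ \ (i=0,1,2),\quad s_0-2s_1+s_2=2z'.\]
Every $t_0$ can be set equal to $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:family}]
Put $b_j=r+2+j$ for $0\le j\le r$, and
\[\mathcal B=\{0\}\cup\{b/b':b,b'\in\{1,b_0,\dots,b_r\}\}.\]
By squaring Hermite interpolants we find nonnegative $\chi_j\in\Q[t]$ such that $\chi_j-1$ vanishes to order at least $14$ at $b_j$, and $\chi_j$ does so at all other points of $\mathcal B$. Let $\omega=c\prod_{b\in\mathcal B}(t-b)^{14}$, with $c\in\N$ so large that $\dist(\chi_j(t),\Z)\le\omega(t)$ for all $j$ and all $t\in\R$. Define
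\[u_j=\langle\chi_j\rangle,\quad v_j=\langle(t-b_j)\chi_j\rangle,\quad w_j=\langle(t-b_j)^2\chi_j\rangle,\quad\Omega=\langle\omega\rangle,\quad U=1+\textstyle\sum_ju_j.\]
Then $u_j\ge0$ and $\dist(u_j,\Z)\le\Omega$. Let $M=CU$ for a large integer $C$, and put $F=P-G$, where
\begin{align*}
P={}&\Omega+(u_0^2-u_0+\Omega)+(u_1-au_0)^2+\sum_h\ell_h(u)^2\\
&+\sum_{j\in J}\Big[(u_jw_j-v_j^2)+(v_j-u_{\sigma(j)})^2+(w_j-u_0)^2\Big],\\
G={}&\langle(t-b_0)^4\chi_0\rangle-M\langle(t-b_0)^6\chi_0\rangle.
\end{align*}
The function $F$ has length two, has no constant term, and is quadratic in $a$. Each summand of $P$ is nonnegative, by Cauchy--Schwarz and because $u_0-u_0^2\le\dist(u_0,\Z)$. Moreover $G\le u_0/M^2$, since $z^4(1-Mz^2)\le M^{-2}$ for all real $z$.

Suppose that $F(x)<0$ for a real vector $x$. Then every summand of $P$ is smaller than $u_0/M^2$. From $\dist(u_0,\Z)<u_0$ and $u_0^2-u_0<u_0$ we get $\frac12<u_0<2$. Let $y_j\in\N$ be an integer nearest to $u_j$. With implied constants independent of $a$, $C$ and $x$, we have
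\[u_j=y_j+O(M^{-2}),\qquad u_0=1+O(M^{-2}),\qquad u_1-au_0=O(M^{-1}),\]
and in particular $a=O(U)$. For $j\in J$ we also have $w_j=1+O(M^{-1})$ and $v_j=y_{\sigma(j)}+O(M^{-1})$. Hence the integers
\[y_0-1,\qquad y_1-a,\qquad\ell_h(y),\qquad y_j-y_{\sigma(j)}^2=u_jw_j-v_j^2+O(U/M)\]
are all $O(U/M)=O(1/C)$. We fix $C$ so large that they must vanish. Then $y$ solves \eqref{eq:system}, so $a\in\mathcal A$.

Conversely, let $a\in\mathcal A$, and take the solution $y$ of Lemma \ref{lem:normal} for a large $T$. Let $x$ consist of
\begin{itemize}
\item one entry $1$ and one entry $b_0+T^{-2}$,
\item $y_j$ entries $b_j+1/y_{\sigma(j)}$ for each $j\in J$,
\item $y_j$ entries $b_j$ for each $j\notin J\cup\{0\}$.
\end{itemize}
There are $O(T^2)$ entries, all within $1/T$ of $\mathcal B$. Up to errors $O(T^{-12})$ we therefore have $\Omega=0$ and $u_j=y_j$ for all $j$, and $v_j=y_{\sigma(j)}$ and $w_j=1$ for $j\in J$. Thus $P=O(T^{-10})$ and $G=T^{-8}+O(T^{-10})$, so $F(x)<0$ for large $T$.

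To obtain forms, fix an even $D>\deg F$ and replace each monomial $p_\lambda$ of $F$, of degree $|\lambda|$, by $p_\lambda p_{D-|\lambda|}$. The result is a form $\tilde F$ of length at most three, and
\[\tilde F(x)=\sum_{i:\,x_i\ne0}x_i^D\,F(x/x_i).\]
If $F$ is nonnegative, so is $\tilde F$. For the vector $x$ above, the entry $1$ contributes $-T^{-8}+O(T^{-10})$. For any other entry $x_i$, all entries of $x/x_i$ lie within $O(1/T)$ of $\mathcal B\cap(0,2)$, a set that contains no $b_j$. All sums $\langle\cdot\rangle$ in the definition of $F$ are then $O(T^{-12})$, and so is $F(x/x_i)$. Hence $\tilde F(x)=-T^{-8}+O(T^{-10})<0$.

Finally, the vectors $x$ that we constructed are positive. Substituting $x_i^2$ for $x_i$ therefore gives even functions with the same properties.
\end{proof}

\subsection{Proof of Theorem \ref{thm:tworow}}
We compare the form with its quadratic part, evaluated on measures.

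\begin{proof}
A nonzero form of odd degree is not nonnegative. So let $d\ge2$ be even and
\[f=Q+cp_d,\qquad Q=\sum_{j=1}^{d-1}c_jp_jp_{d-j},\qquad c_j=c_{d-j}.\]
By a measure we mean a finite sum $\mu=\sum_iw_i\delta_{t_i}$ with $w_i>0$ and $t_i\ne0$. We put $p_j(\mu)=\sum_iw_it_i^j$. By Carath\'eodory's theorem, $d$ atoms suffice to realize $p_1(\mu),\dots,p_d(\mu)$. We can therefore decide which of the following cases holds.

If $Q(\mu)<0$ for some $\mu$, then $f$ is negative at the vector with $\lfloor Nw_i\rfloor$ entries $t_i$, for large $N$. If $Q\ge0$ on measures and $c\ge0$, then $f$ is nonnegative. Suppose next that $Q\ge0$ on measures, that $c<0$, and that $Q(\mu)=0$ for some $\mu\ne0$. As a quadratic form in the weights, $Q$ has vanishing gradient at $w$. Hence $Q$ stays bounded on the vectors just described, while $cp_d\to-\infty$. So $f$ is not nonnegative.

In the remaining case $c<0$ and $Q(\mu)>0$ for all $\mu\ne0$. Let $e$ be the least index with $c_e\ne0$. We claim that $e$ is even, that $c_e>0$, and that for some $\gamma>0$
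\begin{equation}\label{eq:coercive}
Q(\mu)\ge\gamma\,p_e(\mu)p_{d-e}(\mu)\quad\text{for all }\mu.
\end{equation}
If $e=d/2$, evaluate $Q=c_ep_e^2$ at $\delta_1+\delta_{-1}$. Let $e<d/2$. As $t\to0^\pm$, the value of $Q$ at $\delta_1+w|t|^{-e}\delta_t$ tends to $Q(\delta_1)+2c_ew(\pm1)^e$. Since $w>0$ is arbitrary, $e$ is even and $c_e>0$.

If \eqref{eq:coercive} fails for every $\gamma$, we can rescale weights and atoms to get measures $\mu_n$ with at most $d$ atoms, $p_e(\mu_n)=p_{d-e}(\mu_n)=1$ and $Q(\mu_n)\to0$. The probability measures $t^e\mu_n$ have $(d-2e)$-th moment $1$. Along a subsequence they converge, together with all moments of lower order, to a finitely supported probability measure. Write its restriction to $\R\setminus\{0\}$ as $t^e\mu$. Then $p_j(\mu_n)\to p_j(\mu)$ for $e<j<d-e$, while $p_e(\mu)$ and $p_{d-e}(\mu)$ lie in $[0,1]$. Thus
\[0=Q(\mu)+2c_e\big(1-p_e(\mu)p_{d-e}(\mu)\big).\]
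The right side is positive, whether or not $\mu=0$. This proves the claim. A rational $\gamma$ can be found by quantifier elimination.

Now let $x\in\R^n$ satisfy $f(x)<0$, with $n$ minimal and $\max_i|x_i|=1$. Since $p_d(x)\le p_{d-e}(x)$, inequality \eqref{eq:coercive} gives $p_e(x)\le B:=|c|/\gamma$. Assume $n\ge2$. Let $t$ be an entry of least absolute value, and let $x'$ consist of the other entries. Then $p_{d-e}(x')\ge1$ and $|p_j(x')|\le B$ for $j\ge e$. By minimality of $n$,
\[0>f(x)-f(x')=2\sum_jc_jt^jp_{d-j}(x')+\Big(c+\sum_jc_j\Big)t^d\ge2c_et^e-C|t|^{e+1},\]
where $C=|c|+(2B+1)\sum_j|c_j|$. Hence $|t|>2c_e/C$, and $n\le B(C/(2c_e))^e$. It therefore suffices to test $f$ in a computable number of variables.
\end{proof}

\subsection{Quartic trace polynomials}

\begin{proposition}\label{prop:quartic}
Nonnegativity of trace polynomials is decidable in degree at most $3$ and undecidable in degree $4$.
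\end{proposition}
\begin{proof}
The exponent set $\{1,2,3\}$ has weight $0$, and the reduction to $\IP(k)$ in Section \ref{sec:test} is uniform in the type. This gives the first claim.

It is undecidable whether a system of integer equations $g_h(y)=0$ of degree at most two has a solution in $\N^s$. Take matrices $X_1,\dots,X_s$, and real variables $y_1,\dots,y_s,N,z$, realized as traces of further matrices. Put $u_j=\tr(X_j^2)$, $\Omega_j=\tr((X_j^2-X_j)^2)$ and
\[P=\sum_j\big(\Omega_j+(y_j-u_j)^2\big)+\sum_hg_h(y)^2+(N-|y|^2)^2,\qquad f=P+C(1+N^2)z^2-2z.\]
Then $f$ has degree four. It takes a negative value if and only if $P<1/(C(1+N^2))$ somewhere. A solution of the system gives $P=0$, with orthogonal projections $X_j$.

Conversely, the inequality implies $\sqrt P=O(C^{-1/2}L^{-2})$, where $L=1+|y|$. From $\dist(t^2,\Z)\le4t^2|t-1|$ and Cauchy--Schwarz we get $\dist(u_j,\Z)\le4\sqrt{u_j\Omega_j}$. So $y$ is within $O(C^{-1/2}L^{-3/2})$ of some $m\in\N^s$, and $g_h(m)=O(C^{-1/2})$. For a large computable $C$, the point $m$ is a solution.
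\end{proof}

\section{Test sets and integer points}\label{sec:test}
In this section we prove Theorem \ref{thm:equiv}. We first show that $k(E)$ unbounded multiplicities suffice to test nonnegativity. We then show that they can be subjected to arbitrary semialgebraic conditions.

\subsection{A dense test set}
For an exponent set $E$ let $K_E\subset\R^E$ be the closure of the set of points $(p_j(x))_{j\in E}$, where $x$ runs over finite real vectors. For $x\in\ell^2$, $s\ge0$ and $t\in\R$, let $\Phi(x,s,t)\in\R^E$ have $j$-th coordinate $t$ if $j=1$, $p_2(x)+s$ if $j=2$, and $p_j(x)$ if $j\ge3$.

\begin{lemma}\label{lem:closure}
The set $K_E$ is the image of $\Phi$.
\end{lemma}
\begin{proof}
Take finite vectors whose power sums converge, and sort each by decreasing absolute value. Their $i$-th entries are uniformly $O(i^{-1/2})$. A subsequence converges entrywise to some $x$. The sums $p_j$ with $j\ge3$ converge to $p_j(x)$ by dominated convergence, and $\lim p_2\ge p_2(x)$ by Fatou's lemma. Conversely, truncate $x$ and append $n$ pairs $\pm\sqrt{s/(2n)}$. Then append $n$ equal entries that make $p_1$ equal to $t$, and let $n\to\infty$.
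\end{proof}

The next proof uses the second-order argument familiar from the half-degree principle \cite{Tim,Rie} and from the description of the boundary of the Vandermonde cell in \cite{ABDR}.

\begin{proposition}\label{prop:dense}
Let $\Sigma_E$ consist of the points $\Phi(x,s,t)$ for which $x$ is finite and has at most $\max E$ distinct nonzero values, of which at most $k(E)$ occur more than once. Then $\Sigma_E$ is dense in $K_E$.
\end{proposition}
\begin{proof}
Both sets are stable under increasing the coordinate $j=2$, which is nonnegative on $K_E$. Every point of $K_E$ therefore arises from a boundary point by such an increase, and it suffices to approximate boundary points. These are limits of points $c\in K_E$ that are nearest to some $c'\notin K_E$. We show that every such $c=\Phi(x,s,t)$ lies in $\Sigma_E$.

Put $\nu=c-c'\ne0$ and $h(z)=\sum_{j\in E}\nu_jz^j$. Varying $t$ gives $h'(0)=0$, and increasing $s$ gives $h''(0)\ge0$. Varying $x_i$ gives $h'(x_i)=0$. So $x$ has fewer than $\max E$ distinct values, and it is finite because it lies in $\ell^2$. If two entries equal $z$, replacing them by $z\pm\varepsilon$ changes $|c-c'|^2$ by $2\varepsilon^2h''(z)+O(\varepsilon^4)$. Hence $h''(z)\ge0$.

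If $h'$ has $m$ distinct real roots at which $h''\ge0$, then $\deg h'\ge2m-1$. Indeed, consider a gap between two consecutive such roots that contains no further root. If $h'>0$ on the gap, its right endpoint is a multiple root. If $h'<0$, its left endpoint is. A root singled out in this way by both adjacent gaps has multiplicity at least three. So each of the $m-1$ gaps accounts for an additional root.

Let $k$ be the number of repeated nonzero values. For $E=\{1,\dots,d\}$ we take $m=k+1$, counting $0$, and get $2k+1\le d-1$. For $E=\{2,\dots,2d\}$ we may assume $x\ge0$. As $h$ is even we take $m=2k+1$, and get $4k+1\le2d-1$. In both cases $k\le k(E)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:equiv}}
We need to describe a semialgebraic condition by one polynomial. The following lemma is a real variant of the relation-combining method of Matiyasevich and Robinson \cite{MR}. Compare also Motzkin \cite{Mot}.

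\begin{lemma}\label{lem:combine}
Given a semialgebraic set $S\subset\R^k$, one can compute $H\in\Z[m,t]$ and $b_0\in\N$ such that the following holds for $m\in\Z^k$. If $m\in S$, then $H(m,t_0)=0$ for some $0\le t_0\le(2+|m|^2)^{b_0}$. If $m\notin S$, then $|H(m,t)|\ge1$ for all real $t$.
\end{lemma}
\begin{proof}
On $\Z^k$, the set $S$ agrees with a finite union of sets $\{g_1>0,\dots,g_n>0\}$, where the $g_i$ are integer polynomials with only odd values. For one such set let $W=2+\sum_ig_i^2$ and
\[H=\prod\big(t\pm W\sqrt{g_1}\pm W^2\sqrt{g_2}\pm\dots\pm W^n\sqrt{g_n}\big)\in\Z[m,t],\]
where the product runs over all choices of signs. If all $g_i(m)$ are positive, take $t_0=\sum_iW^i\sqrt{g_i}$. Otherwise let $i$ be the largest index with $g_i(m)<0$. The imaginary part of every factor then has absolute value at least $W^i-\sum_{1\le l<i}W^l(W-1)\ge1$. For the union, multiply these polynomials.
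\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:equiv}]
Problem (ii) is a special case of (i). By Proposition \ref{prop:dense}, a trace polynomial takes a negative value if and only if it does so on $\Sigma_{E_1}\times\dots\times\Sigma_{E_r}$. This set has a polynomial parametrization by $k$ multiplicities in $\N$ and finitely many real parameters, some of them nonnegative. Eliminating the real parameters reduces (i) to (iii).

We now reduce (iii) to (ii). We may assume $k\ge1$. Replacing $S$ by the set of $m\in[1,\infty)^k$ for which some point $(\pm(m_1-1),\dots,\pm(m_k-1))$ lies in $S$, we may also assume $S\subset[1,\infty)^k$.

Consider one matrix, whose exponent set $E$ has weight $n\ge1$. If $1\in E$, let $z_i=x_i$ be its eigenvalues and put $e=2$. Otherwise let $z_i=x_i^2$ and $e=1$. In this proof $\langle\cdot\rangle$ denotes summation over the $z_i$. The sums $\langle z^j\rangle$ with $e\le j\le2n+e$ are available. For $1\le j\le n$ let $\chi_j$ be the polynomial of degree at most $2n+e$ that is divisible by $z^{e+1}$ and satisfies $\chi_j(i)=\delta_{ij}$ and $\chi_j'(i)=0$ for $1\le i\le n$. Let $\omega=cz^e\prod_{j=1}^n(z-j)^2$, with $c$ so large that $\dist(\chi_j(z),\Z)\le\omega(z)$ on the range of $z$. Collect the sums $\langle\chi_j\rangle$ of all matrices in a vector $u\in\R^k$, and let $\Omega$ be the sum of their $\langle\omega\rangle$. Then $\dist(u_j,\Z)\le\Omega$.

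Take $H$ from Lemma \ref{lem:combine}. Choose $b_1$ such that $L(u,t)=(2+|u|^2+t^2)^{b_1}$ satisfies
\[|H(u,t)-H(m,t)|\le L(u,t)\|u-m\|_\infty\quad\text{whenever }\|u-m\|_\infty\le1.\]
For a large integer $b_2$ define
\[F=H(u,t)^2+\Omega L(u,t)-\tfrac14,\qquad\text{where }t=\Omega\,(2+|u|^2)^{b_2}.\]
If $F<0$ somewhere, then an integer point $m$ nearest to $u$ has $|H(m,t)|<\frac34$. Hence $m\in S$.

Conversely, let $m\in S\cap\Z^k$. For each matrix give the values $z=1,\dots,n$ the multiplicities prescribed by $m$, so that $u=m$ and $\Omega=0$. Now increase the parameter $s$ of Lemma \ref{lem:closure} for one matrix. This increases $\Omega$ and leaves $u$ unchanged, so we can reach $t=t_0$. There
\[\Omega L=t_0L(m,t_0)(2+|m|^2)^{-b_2}<\tfrac14,\]
for a computable $b_2$ independent of $m$. Thus $F$ is negative at a point $c$ of $\prod_iK_{E_i}$.

It remains to homogenize. For each matrix put
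\[D=\sum_{|I|=n}\ \prod_{i\in I}z_i^{e+1}\prod_{i<j\in I}(z_i-z_j)^2,\]
and define $D'$ in the same way, with the additional factor $\binom{n+1}2^{-1}\sum_{i\in I}z_i$ in each summand. By the Cauchy--Binet formula, $D=\det(\langle z^{e+1+i+j}\rangle)_{0\le i,j<n}$. Likewise $\binom{n+1}2D'$ is this determinant with the exponents in the last column raised by one. So both involve only the sums $\langle z^j\rangle$ with $e<j\le2n+e$.

The ratio $\sigma=D'/D$ is homogeneous of degree one in $z$. It is positive if $z\ge0$ and $D\ne0$. At the point $c$ we have $D\ne0$ and $\sigma=1$. For each matrix, substitute $z/\sigma$ for $z$ in $F$ and multiply by a large even power of $DD'$. The result is a multihomogeneous trace polynomial that vanishes wherever some $DD'$ does. It is nonnegative if $F$ is, and it is negative at $c$ if $S$ has an integer point.
\end{proof}

\section{Integer points in dimension four}\label{sec:four}
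In this section we prove Theorem \ref{thm:four}. The four integers are the coordinates of two elements $\xi,\eta$ of a real quadratic ring. The first supplies an integer $u$ and a very large unit. The second hides one huge exponent, whose residues modulo different numbers act as arbitrarily many further unknowns. In Subsection \ref{ss:power} we use this to encode systems of equations in $u$ and in any number of unknown powers of a fixed unit. In Subsection \ref{ss:h10} we show that such systems capture Hilbert's tenth problem. Reading off an exponent by perturbing the parameter of a Pell equation is an idea of Matiyasevich, see \cite{Mat,MR}.

Let $\phi=(1+\sqrt5)/2$, $\tau=\phi^2$ and $R=\Z[\phi]=\Z[\tau]$. A bar denotes conjugation in $\Q(\sqrt5)$, and $\Tr x=x+\bar x$. The totally positive units of $R$ are the powers of $\tau$. An element $n\pm\phi$ with $n\in\Z$ is divisible by no rational prime. So it has no inert prime factor, $\sqrt5$ divides it at most once, and it shares no other prime with its conjugate. This applies to $\kappa$, where throughout
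\[\kappa=u-\tau,\qquad K=\kappa\bar\kappa=u^2-3u+1.\]
All constants in this section are computable from the fixed data and independent of the unknowns. Estimates are asserted for $u$ beyond a computable bound. We write $x\eqs y\pmod z$ if $c(x-y)\in zR$ for such a constant integer $c>0$.

\subsection{Encoding unknown powers}\label{ss:power}
We begin with two lemmas. For an integer $A\ge3$ let $G$ be a root of $G^2=AG-1$. Let $\iota:\Q(G)\to\Q(\sqrt5)$ be the $\Q$-linear map $x+yG\mapsto x+y\tau$. For $l\in\Z$ put
\[\rho(l)=\tau^l\big(\sqrt5\,l+\tau-\tau^{2l+1}\big).\]
The first part of the next lemma is classical.

\begin{lemma}\label{lem:pell}
\begin{enumerate}
\item[(a)] If $x,y\in\Z$ and $|x^2+Axy+y^2|<A-2$, then $x+yG=wG^{-l}$ with $w,l\in\Z$.
\item[(b)] If $A=3+5\Pi$ with $\Pi\in\N$, then $\iota(G^{-l})\,(\tau^l+\Pi\rho(l))\equiv1\pmod{\Pi^2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
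(a) Write $(x+yG)G^j=-y_{j-1}+y_jG$. Then $y_{j-1}+y_{j+1}=Ay_j$, and the norm $x^2+Axy+y^2$ equals $y_j^2-y_{j-1}y_{j+1}$. Choose $j$ with $|y_j|$ minimal. Then $|y_{j-1}y_{j+1}|\ge(A-1)y_j^2$, so the norm has absolute value at least $(A-2)y_j^2$. Hence $y_j=0$.

(b) Write $G^j=x_j(A)+y_j(A)G$ with integer polynomials $x_j,y_j$. At $A=3$ we have $G=\tau$, $dG/dA=\tau/\sqrt5$ and $y_j=(\tau^j-\tau^{-j})/\sqrt5$. Differentiating gives $x_j'+y_j'\tau=(j\tau^j-\tau y_j)/\sqrt5$ there. By Taylor's formula,
\[\iota(G^j)\equiv\tau^j\big(1+\Pi(\sqrt5\,j-\tau+\tau^{1-2j})\big)\pmod{\Pi^2}.\]
Now put $j=-l$.
\end{proof}

\begin{lemma}\label{lem:weights}
Let $\mathcal U=\{0\}\cup\{\pm\phi^j:j\in\Z\}$. Given $s$, one can compute $\omega_0,\dots,\omega_s\in R$ and $c>0$ such that
\[\Big|\sum_{i=0}^s(\omega_ix_i+\bar\omega_iy_i)\Big|\ge c\max_i\max(|x_i|,|y_i|)\qquad\text{for all }x_i,y_i\in\mathcal U.\]
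\end{lemma}
\begin{proof}
By scaling it suffices to treat the vectors in $\mathcal U^{2s+2}$ of maximum norm one. They form a countable compact set. So some real linear form vanishes nowhere on this set, and the same holds for all nearby forms. The pairs $(\omega,\bar\omega)$ with $\omega\in\Q(\sqrt5)$ are dense in $\R^2$, and denominators can be cleared. Replacing small entries by $0$ gives explicit finite nets of the compact set. Hence the $\omega_i$ and $c$ can be found by search.
\end{proof}

\begin{definition}
A \emph{power system} consists of positive integers $q,C,a$, integers $r_0=0,r_1,\dots,r_s$, and linear forms $\Lambda_0,\dots,\Lambda_m$ in $X_0,\dots,X_s$ with coefficients in $R[u]$. A \emph{solution} is a tuple of integers $(u,e_0,\dots,e_s)$ with $e_i\equiv e_0+r_i\pmod q$, such that $\Lambda_1=\dots=\Lambda_m=0$ at $X_i=\tau^{e_i}$.

A solution is \emph{strong} if $u$ is a square, $\tau^{|e_i|}\le u^C$ for all $i$, and $\Lambda_0=\rho(e_0)$. It is \emph{weak} if $\tau^{|e_i|}\le u^{C+1}$ for all $i$, and for some $l\in\Z$
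\begin{equation}\label{eq:weak}
\tau^l\eqs\tau^{e_0}\pmod{\kappa^{2a}},\qquad\Lambda_0\eqs\rho(l)\pmod{\kappa^a}.
\end{equation}
\end{definition}

\begin{proposition}\label{prop:power}
Given a power system and $u_0\in\N$, one can compute a semialgebraic set $S\subset\R^4$ with the following properties.
\begin{enumerate}
\item[(a)] If there are strong solutions with arbitrarily large $u$, then $S$ has an integer point.
\item[(b)] If $S$ has an integer point, then there is a weak solution with $u\ge u_0$. The constants in \eqref{eq:weak} depend only on the power system.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Construction.} Choose $d$ such that $\Lambda_j\bar\Lambda_j=O(u^{2d-1})$ whenever all $\tau^{|e_i|}\le u^{C+1}$. Increasing $a$ only strengthens (b), so we assume $a\ge md$.

The set $S$ is the union of sets $S_t$, one for each integer vector $t$ with $t_0=0$, $0\le t_i<5q\,s!$ and $t_i\equiv r_i\pmod q$. Fix $t$. Regard a point of $\Z^4$ as a pair $(\xi,\eta)\in R^2$, and put
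\[u=\xi\bar\xi,\quad\theta=(\xi/\bar\xi)^q,\quad\theta_i=\tau^{qi}\theta,\quad\mu_i=\theta_i+\theta_i^{-1}+\phi,\quad M=\prod_{i=0}^s\mu_i,\quad N=M\bar M.\]
Since $\bar\theta=\theta^{-1}$, we have $\bar\mu_i=\theta_i+\theta_i^{-1}+\bar\phi$ and
\begin{equation}\label{eq:five}
\theta_i^5-1=\theta_i^2(\theta_i-1)\mu_i\bar\mu_i.
\end{equation}
We view $\mu_i,M,\bar M,N$ as Laurent polynomials in $\theta$ over $R$, and write $N_1=N(1)\in\Z_{>0}$. The polynomials $M$ and $\bar M$ have no common root. Hence
\begin{equation}\label{eq:res}
\text{the ideal $(M,\bar M)$ of $R[\theta^{\pm1}]$ contains a positive integer $c_1$.}
\end{equation}

With $b_1=2q(s+1)+1$, the function $u^{b_1}N$ is an integer polynomial in the coordinates of $\xi$, and it is divisible by $u$. Put
\[\Pi=K^a(u^{b_1}N)^3,\qquad\pi=K^a(u^{b_1}N_1)^3,\qquad A=3+5\Pi.\]
Define a linear form $\lambda$ and polynomials $\lambda_i\in R[u]$ by
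\[\lambda=X_0+\pi\Lambda_0+\sum_{j=1}^m\kappa^{(j-1)d}\Lambda_j=\sum_{i=0}^s\lambda_i\tau^{-t_i}X_i.\]
With the $\omega_i$ of Lemma \ref{lem:weights}, let
\[\gamma_i=\bar\kappa^{2a}\mu_i(1)\lambda_i+K^b\omega_i.\]
Here $b\ge2a$ is so large that $\gamma_i/K^b\to\omega_i$ and $\bar\gamma_i/K^b\to\bar\omega_i$ as $u\to\infty$. Note that $\kappa^{2a}$ divides $\bar\gamma_i$. Finally put
\begin{gather*}
W=N\sum_i\frac{\gamma_i}{\mu_i},\qquad Z=(N_1-N)W+N_1\bar M(1)\bar\kappa^{2a}M,\qquad f=\frac{5^a(\theta-1)}{\bar\kappa^{2a}},\\
E=N_1Z+\kappa^{2a}M\,(\eta+\theta^{4s+4}+f),\qquad\delta=u^{C+1/2}/\theta.
\end{gather*}
Write $E=x+y\tau$, where $x,y$ are rational functions over $\Q$ of the four coordinates. We define $S_t$ by
\begin{equation}\label{eq:S}
u\ge u_1,\qquad\theta\ge u^{b_2},\qquad|x^2+Axy+y^2|\le(NK^b\delta)^2.
\end{equation}
First $b_2$, and then $u_1\ge u_0$, are chosen large enough for the estimates below.

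We record some congruences. Suppose that $\theta=\tau^n$ with $n>0$, put $n_i=n+qi$, and let $l,e_0,\dots,e_s$ be integers with
\begin{equation}\label{eq:crt}
l\equiv e_i-t_i\pmod{5n_i}\qquad(0\le i\le s).
\end{equation}
Consider the integer
\[w_*=N_1N\sum_i\Tr\big(\gamma_i\tau^{e_i-t_i}/\mu_i\big)=O\big(NK^b\theta^{-1}\max_i\tau^{|e_i|}\big).\]
By \eqref{eq:five} we have $\tau^l\equiv\tau^{e_i-t_i}\pmod{\mu_i}$. Moreover $M$ divides $N/\bar\mu_i$, and $\bar M$ divides $N/\mu_i$. With $\lambda$ evaluated at $X_i=\tau^{e_i}$, the definitions give
\begin{align}
w_*&\equiv N_1W\tau^l,& Z&\equiv N_1W&&\bmod M,\label{eq:c1}\\
w_*&\equiv N_1^2\bar\kappa^{2a}\lambda,& Z&\equiv N_1^2\bar\kappa^{2a}&&\bmod(\kappa^{2a},\theta-1),\label{eq:c2}\\
w_*&\equiv0,& Z&\equiv N_1\bar M(1)\bar\kappa^{2a}M&&\bmod(\kappa^{2a},\bar M).\label{eq:c3}
\end{align}
Also $\Pi\equiv\pi$ and $\tau^l\equiv\tau^{e_0}$ modulo $\theta-1$.

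\medskip
\emph{Proof of} (a). Take a strong solution with $u=g^2$ large. Choose $t$ with $t_i\equiv e_i-e_0\pmod{5q\,s!}$. Let $\xi=g\tau^j$, where $j$ is a large multiple of $K^a$ with $\tau^j\equiv1\pmod{K^{2a}}$. Then $n=2qj$, $\theta\equiv1\pmod{K^{2a}}$ and $f\in R$. The pairwise greatest common divisors of the numbers $5n_i$ divide $5q\,s!$. So \eqref{eq:crt} has a solution $l$.

Since $l\equiv e_0\pmod n$, we have
\[\lambda=\tau^{e_0}+\pi\rho(e_0)\equiv\tau^l+\Pi\rho(l)\pmod{\kappa^{2a}}.\]
Note that $M$ divides $\Pi$ and that $\kappa^{2a}$ divides $\Pi^2$. By Lemma \ref{lem:pell}(b), \eqref{eq:c1} and \eqref{eq:c2}, the element $w_*\iota(G^{-l})-Z$ is therefore divisible by $M$ and by $\kappa^{2a}$. As $N_1\in(M,\kappa^{2a})$, its product with $N_1$ is divisible by $\kappa^{2a}M$. Hence some $\eta\in R$ gives $E=N_1w_*\iota(G^{-l})$. Then $x^2+Axy+y^2=(N_1w_*)^2$, and \eqref{eq:S} follows from the bound on $w_*$.

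\medskip
\emph{Proof of} (b). Let $(\xi,\eta)$ be an integer point of $S_t$.

\emph{Step 1: $\theta$ is a unit.} With $\Delta=u^{5q(s+1)}K^{2a}$ we have $\Delta E\in R$. Since $N\asymp\theta^{2s+2}$ and $b_2$ is large, $(\Delta NK^b\delta)^2<A-2$. Lemma \ref{lem:pell}(a) gives
\[E=w\,\iota(G^{-l}),\qquad w\in\Q,\quad l\in\Z,\quad|w|\le NK^b\delta.\]
By Lemma \ref{lem:pell}(b), $\iota(G^{-l})$ is a unit modulo $uK$. As $w$ is rational,
\begin{equation}\label{eq:val}
v_\pp(E)=v_{\bar\pp}(E)\quad\text{for every prime }\pp\text{ of $R$ dividing }uK.
\end{equation}
Suppose $v_\pp(\theta)<0$. Then $v_{\bar\pp}(\theta)=-v_\pp(\theta)$. Both primes divide $u$, so they do not divide $K$. As a Laurent polynomial in $\theta$, the element $E$ has coefficients integral at both primes. Its leading term is a unit of $R$ times $\kappa^{2a}\theta^{5s+5}$, and all its exponents are at least $-4s-4$. So $v_\pp(E)=(5s+5)v_\pp(\theta)$ and $v_{\bar\pp}(E)\ge(4s+4)v_\pp(\theta)$, contradicting \eqref{eq:val}. Hence $\xi/\bar\xi$ is a totally positive unit, and $\theta=\tau^n$ with $n>0$ and $q\mid n$.

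Now $f$ is integral except at split primes $\pp$ dividing $\bar\kappa$. For these, $v_{\bar\pp}(E)\ge0$ and $v_\pp(\kappa)=0$. By \eqref{eq:val} we get $Mf\in R$ and $E\in R$. The coordinates of the unit $G^{-l}$ are coprime, so $w\in\Z$. Moreover,
\begin{equation}\label{eq:E}
E\equiv N_1Z\pmod{\kappa^{2a}},\qquad K^{2a}w\equiv K^{2a}N_1^2W\tau^l\pmod M.
\end{equation}

\emph{Step 2: the residues of $l$ are small.} Since $M$ divides $\bar W$, it divides the rational integer $K^{2a}(w-N_1^2\Tr(W\tau^l))$. Then so does $\bar M$, and \eqref{eq:res} gives
\begin{equation}\label{eq:modN}
c_1K^{2a}\big(w-N_1^2\Tr(W\tau^l)\big)\equiv0\pmod N.
\end{equation}
Put $H=K^{2a+b}$ and $h_i=c_1N_1^2K^{2a}\gamma_i$. Dividing by $N$, we see that $\sum_i\Tr(h_i\tau^l/\mu_i)$ is within $O(H\delta)$ of an integer.

Write $l=k_in_i+l_i$ with $0\le l_i<n_i$. Modulo $\mu_i$ we have $\theta_i^{k_i}\equiv\alpha_i+\beta_i\theta_i^{-1}$, where
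\[(\alpha_i,\beta_i)=(1,0),\ (-\phi,-1),\ (\phi,\phi),\ (-1,-\phi),\ (0,1)\quad\text{for }k_i\equiv0,1,2,3,4\pmod5.\]
Put $x_i=\alpha_i\tau^{l_i-n_i}$ and $y_i=\bar\beta_i\tau^{-l_i}$. These are bounded elements of $\mathcal U$ with $x_iy_i=O(1/\theta)$. Modulo $R$, the fraction $\tau^l/\mu_i$ equals $(\alpha_i\tau^{l_i}+\beta_i\tau^{l_i-n_i})/\mu_i$. This number is $x_i+O(1/\theta)$, and its conjugate is $y_i+O(1/\theta)$. Therefore
\[\Sigma:=\sum_i(h_ix_i+\bar h_iy_i)=\nu+O(H\delta)\quad\text{for some integer }\nu=O(H).\]

There is an $\varepsilon=H^{-3j}$ with $0\le j\le2s+2$ such that no $|x_i|$ or $|y_i|$ lies in $[\varepsilon H^{-3},\varepsilon)$. Call $x_i$ or $y_i$ \emph{big} if its absolute value is at least $\varepsilon$. Let $z\in R$ be the part of $\Sigma$ formed by the big terms. Since $b_2$ is large, we have $\delta\le\varepsilon H^{-3}$, and $x_i,y_i$ are never both big. Now $z-\nu=O(\varepsilon H^{-2})$ and $\bar z-\nu=O(H/\varepsilon)$. The norm of $z-\nu$ is thus $O(1/H)$, which forces $z=\nu=\bar z$.

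The difference $z-\bar z$ has the form $\sum_i(h_ix_i'+\bar h_iy_i')$. Here $(x_i',y_i')$ is $(x_i,-\bar x_i)$ if $x_i$ is big, $(-\bar y_i,y_i)$ if $y_i$ is big, and $(0,0)$ otherwise. By the choice of $b$, Lemma \ref{lem:weights} holds with $h_i/H$ in place of $\omega_i$, for another constant $c$. So there are no big terms, and $\nu=0$. Applying the same lemma to $\Sigma$, we find that all $x_i$ and $y_i$ are $O(\delta)$.

If $\alpha_i\beta_i\ne0$, then $|x_iy_i|\asymp1/\theta$, which is much larger than $\delta^2$. Hence $k_i\equiv0$ or $4\pmod5$. Put $e_i=t_i+l_i$ in the first case and $e_i=t_i+l_i-n_i$ in the second. Then \eqref{eq:crt} holds, $e_i\equiv e_0+r_i\pmod q$, and
\[\tau^{|e_i|}=O(\theta\delta)=O(u^{C+1/2}).\]
In particular $\tau^{|e_i|}\le u^{C+1}$. By \eqref{eq:modN}, the integer $c_1K^{2a}(w-N_1w_*)$ is divisible by $N$. It is also $O(NH\delta)$, so $w=N_1w_*$.

\emph{Step 3: the equations hold.} By \eqref{eq:c3}, the ideal $(\kappa^{2a},\bar M)$ of $R$ contains $w$, and therefore $E$. By \eqref{eq:E} and \eqref{eq:c3} it contains $N_1^2\bar M(1)\bar\kappa^{2a}M$. In view of \eqref{eq:res} and $5^a\in(\kappa^{2a},\bar\kappa^{2a})$, it contains a constant positive integer. Conjugating $Mf\in R$ shows that $\kappa^{2a}$ divides $5^a\bar M(\theta-1)$. Hence $\theta\eqs1\pmod{\kappa^{2a}}$, which gives the first congruence in \eqref{eq:weak}.

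Combining \eqref{eq:c2}, \eqref{eq:E} and Lemma \ref{lem:pell}(b), we get $\lambda\eqs\tau^{e_0}+\pi\rho(l)\pmod{\kappa^{2a}}$. That is,
\[\sum_{j=1}^m\kappa^{(j-1)d}\Lambda_j+\pi\big(\Lambda_0-\rho(l)\big)\eqs0\pmod{\kappa^{2a}}.\]
So $\Lambda_1\eqs0\pmod{\kappa^d}$, and comparing norms gives $\Lambda_1=0$. In the same way $\Lambda_2,\dots,\Lambda_m$ vanish one after another. Finally $\pi=N_1^3\kappa^a\bar\kappa^au^{3b_1}$, where $u$ is coprime to $\kappa$. This gives the second congruence in \eqref{eq:weak}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:four}}\label{ss:h10}
Put $L_n=\tau^n+\tau^{-n}$ and $F_n=(\tau^n-\tau^{-n})/\sqrt5$. These are the Lucas and Fibonacci numbers of index $2n$. We use the standard facts
\begin{gather*}
L_{2n}=L_n^2-2=5F_n^2+2,\qquad F_{2n}=F_nL_n,\qquad\gcd(F_m,F_n)=F_{\gcd(m,n)},\\
F_{mn}/F_m\equiv n\pmod{L_m-2}.
\end{gather*}
The last congruence turns quotients of exponents into values, as in \cite{Mat,Phe}. Our plan is to force $u$ to be a prescribed rational function of some powers of $\tau$. The integrality of $u$ then yields a Diophantine equation modulo a Lucas number minus two, and \eqref{eq:weak} makes this modulus large.

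\begin{proof}[Proof of Theorem \ref{thm:four}]
Let $P\in\Z[t_1,\dots,t_r]$. We compute a semialgebraic subset of $\R^4$ that has an integer point if and only if $P$ has an integer zero. Choose $h>\deg P$ prime to $5$, and let
\[P^*(n)=2^{(r+1)h}P(n_1/2^2,\dots,n_r/2^{r+1})\in\Z[n].\]
For integers $y\ne0$, $z_1,\dots,z_r$ and $v$ define the rational numbers
\begin{gather*}
g_0=\frac{P^*(F_{z_1}/F_{hy},\dots,F_{z_r}/F_{hy})}{L_{hy}-2}+\sum_{i=1}^r\frac{F_{z_i}}{L_{2^ihy}},\qquad
g_1=L_{10v}+L_{100v+y}+\sum_{i=1}^rL_{10^{i+2}v+z_i},\\
g=L_v+(L_v^2+L_v-1)(g_0+g_1).
\end{gather*}
In terms of $Y=\tau^y$, $Z_i=\tau^{z_i}$ and $V=\tau^v$ we can write $g^2=\Gamma/D$. Here $\Gamma$ is a Laurent polynomial over $R$, and $D\in R[Y]$ vanishes only at roots of unity.

We have $(L_v^2+L_v-1)^2=V^4+2V^3+\dots+V^{-4}$. Comparing decimal digits of exponents shows that, as a Laurent polynomial in $V$, the function $g^2$ has the terms
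\begin{equation}\label{eq:pure}
2V^{23},\qquad V^{24},\qquad2YV^{114},\qquad2Z_iV^{10^{i+2}+14}\quad(1\le i\le r),
\end{equation}
and no other terms of these degrees in $V$. The set $\mathcal E\subset\Z^{r+2}$ of their exponent vectors generates $\Z^{r+2}$.

\medskip
\emph{The power systems.} Choose an integer $k\ge3$ such that
\begin{itemize}
\item the supports of $D$ and $\Gamma$ lie in $[-k,k]^{r+2}$;
\item each unit vector is a sum of elements of $\pm\mathcal E$ whose partial sums lie in this cube;
\item $g^2\le\tau^{k\max(|y|,|z_1|,\dots,|z_r|,|v|)}$ for all arguments.
\end{itemize}
Put $C=5k$, $k'=2k(2C+2)$ and $a=k(4C+5)$. Let $I_j\subset\Z^{r+2}$ be the box in which the last coordinate has absolute value at most $jk$, and the others at most $k'+jk$. Choose coprime $d,d'>8k$ with $5\mid d$. Let $Q$ be a large integer prime to $5$, specified in Step 1 below, and put $q=Qdd'$.

For each $m\in\{0,\dots,d-1\}^r$ we define a power system. Its unknowns are $X_\alpha=\tau^{e_\alpha}$ for $\alpha\in I_4$. The role of the index $0$ is played by $\alpha^*=(0,\dots,0,1)$, and we write $e^*=e_{\alpha^*}$. The residues are
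\[r_\alpha=(\alpha-\alpha^*)\cdot\mathbf r,\qquad\mathbf r=Q\,(d',d'm_1,\dots,d'm_r,d).\]
For a Laurent polynomial $\Psi$ with coefficients $\Psi_\beta$, write $\Psi[\alpha]=\sum_\beta\Psi_\beta X_{\alpha+\beta}$. The equations are
\begin{equation}\label{eq:lin}
uD[\alpha]-\Gamma[\alpha]=0\qquad(\alpha\in I_3),
\end{equation}
and $\Lambda_0=\Psi[\mathbf 0]$ for
\[\Psi=V\Big(\sqrt5\,\big(q(Y+Y^{-1})+Qd\big)+\tau-\tau V^2\Big).\]
Let $S$ be the union over $m$ of the sets given by Proposition \ref{prop:power}, with $u_0$ large enough for the estimates below.

\medskip
\emph{A zero of $P$ gives an integer point.} Let $P(t)=0$ and $n_i=2^{i+1}t_i$. Take $y\equiv Qd'\pmod q$ large, and put
\[z_i=n_ihy,\qquad v=qL_y+Qd,\qquad e_\alpha=\alpha\cdot(y,z,v),\qquad u=g^2.\]
Then $L_{2^ihy}$ divides $F_{z_i}$. The first numerator in $g_0$ is an integer congruent to $P^*(n)=0$ modulo $L_{hy}-2$. So $g\in\Z$.

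As $y\to\infty$ we have $y=o(v)$ and $z_i=o(v)$. Hence eventually $u\ge V$ and $\tau^{|e_\alpha|}\le V^{5k}\le u^C$. Also $e^*=v$ and $\Lambda_0=\rho(v)$. We obtain strong solutions with arbitrarily large $u$ for the system with $m_i\equiv n_ih\pmod d$. So $S$ has an integer point.

\medskip
\emph{An integer point gives a zero of $P$.} If $S$ has an integer point, one of the systems has a weak solution with $u\ge u_0$.

\emph{Step 1: the exponents depend affinely on $\alpha$.} By \eqref{eq:lin}, for $\alpha\in I_3$,
\begin{equation}\label{eq:cross}
\sum_{\beta,\beta'}D_\beta\Gamma_{\beta'}\big(X_{\alpha+\beta}X_{\beta'}-X_\beta X_{\alpha+\beta'}\big)=0.
\end{equation}
After division by $X_{\mathbf 0}^2$, the left side is a Laurent polynomial over $R$ evaluated at $\tau^Q$. The absolute values of its coefficients and of their conjugates sum to at most some $B$ that does not depend on $Q$. A nonzero coefficient then has absolute value at least $1/B$. We choose $Q$ with $\tau^Q>B^2$. A nonzero leading term would dominate, so this Laurent polynomial is zero. Hence \eqref{eq:cross} holds separately for each residue class of $(\beta+\beta')\cdot\mathbf r$ modulo $q$.

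Let $\beta^*$ be the exponent vector of the leading term of $D$, and let $\sigma\in\mathcal E$. We claim that $(\beta^*,\beta^*+\sigma)$ is the only pair in its class with $D_\beta\Gamma_{\beta'}\ne0$. Since $d'>8k$, the class determines the last coordinate of $\beta'$. By \eqref{eq:pure}, $\beta'-\sigma$ then lies in the support of $D$. Since $d>8k$, the class gives $\beta+\beta'-\sigma=2\beta^*$, and the claim follows.

Thus $e_{\alpha+\beta^*+\sigma}-e_{\alpha+\beta^*}$ is independent of $\alpha\in I_3$. Writing the unit vectors as sums of elements of $\pm\mathcal E$, we find an integer vector $(y,z,v)\equiv\mathbf r\pmod q$ with
\[e_\alpha=e_{\mathbf 0}+\alpha\cdot(y,z,v)\qquad(\alpha\in I_1).\]
In particular $5\nmid y$ and $v\ne0$. Now \eqref{eq:lin} gives $u=g^2$, so $g\in\Z$.

The bounds on the $e_\alpha$ show that $\tau^{k'|y|}$, $\tau^{k'|z_i|}$ and $\tau^{|v|}$ are at most $u^{2C+2}$. By the choice of $k$ and $k'$, the numbers $|y|$ and $|z_i|$ are at most half of $\max(|y|,|z_1|,\dots,|z_r|,|v|)$. Therefore
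\begin{equation}\label{eq:dom}
|y|,|z_i|\le|v|,\qquad u\le\tau^{k|v|}.
\end{equation}

\emph{Step 2: $5g_0$ is an integer.} Put $\mu=L_v+\phi$. Then $\mu\bar\mu=L_v^2+L_v-1$ and $V^5-1=V^2(V-1)\mu\bar\mu$. Since $g\in\Z$, we have $\mu\bar\mu g_0\in\Z$. Modulo a prime $\pp\ne(\sqrt5)$ dividing $\mu\bar\mu$, the element $V$ has order $5$, so the order of $\tau$ is divisible by $5$. The denominator of $g_0$ divides a power of $\tau^{2^{r+1}hy}-1$, and this exponent is prime to $5$. So $\pp$ does not divide the denominator. As $25\nmid\mu\bar\mu$, we get $5g_0\in\Z$. It follows that $\mu$ divides $5(g+\phi)$, and hence it divides $5\kappa=5(g^2-\phi^2)$.

\emph{Step 3: $v=O(\tau^{|y|})$.} By \eqref{eq:weak} and Step 2, $\tau^j\eqs1\pmod{\mu^{2a}}$ for $j=l-e^*$. The same then holds for $V^{5j}$. A prime $\pp\ne(\sqrt5)$ dividing $\mu$ is odd and unramified, and $v_\pp(V^5-1)=v_\pp(\mu)$. By the binomial theorem,
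\[v_\pp(V^{5j}-1)=v_\pp(\mu)+v_\pp(j).\]
Hence $j\eqs0\pmod{\mu^a}$. So $\rho(l)\eqs\rho(e^*)\pmod{\mu^a}$, and \eqref{eq:weak} shows that
\[\zeta:=\tau^{-e^*}\big(\Lambda_0-\rho(e^*)\big)=\sqrt5\,(qL_y+Qd-e^*)+\tau^{2e^*+1}-\tau^{2v+1}\eqs0\pmod{\mu^a}.\]
The norm of $\zeta$ is $O(u^{8C+8})$. By \eqref{eq:dom}, the norm of $\mu^a$ is at least $\tau^{2a|v|}\ge u^{8C+10}$. Thus $\zeta=0$.

Taking traces gives $L_{2e^*+1}=L_{2v+1}$, so $e^*=v$ or $e^*=-v-1$. Accordingly, $qL_y+Qd$ equals $v$ or $F_{2v+1}-v-1$. In both cases $v=O(\tau^{|y|})$. By \eqref{eq:dom}, $|y|$ is large when $u_0$ is large.

\emph{Step 4: the zero of $P$.} Fix $i$ and let $\ell=2^ih|y|$. By the doubling formulas, $L_\ell$ has greatest common divisor at most $2$ with each of $F_{hy}$, $L_{hy}-2$ and $L_{2^jhy}$, where $j\ne i$. By Step 2, $L_\ell$ divides a constant multiple of $F_{z_i}$. Hence $\tau^\ell=O(\gcd(L_\ell,F_{z_i}))$.

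This greatest common divisor divides $F_{\ell'}$, where $\ell'=\gcd(2\ell,z_i)$. It is at most $2$ if $\ell'=\ell$, and at most $\tau^{2\ell/3}$ if $\ell'\le2\ell/3$. As $\ell$ is large, we must have $\ell'=2\ell$.

So $n_i=z_i/(hy)$ is an integer multiple of $2^{i+1}$, and the sum over $i$ in $g_0$ is an integer. Therefore $L_{hy}-2$ divides $5P^*(n)$. By \eqref{eq:dom} and Step 3, $P^*(n)=O(\tau^{(h-1)|y|})$. As $|y|$ is large, $P^*(n)=0$. Thus $(n_i/2^{i+1})_i$ is an integer zero of $P$.
\end{proof}

\section{Conclusion and open questions}\label{sec:conclusion}
We have determined the least length at which trace inequalities become undecidable, with and without multihomogeneity, and the least degree for several matrices. For the largest power we have not found the exact threshold. Let $k_0$ be the least $k$ for which $\IP(k)$ is undecidable. By Theorem \ref{thm:equiv}, the threshold is exactly $d=2k_0+2$ for the powers $1,\dots,d$, and exactly $d=2k_0+1$ for the cell $\Pi_d$. Theorem \ref{thm:four} shows that $k_0\in\{2,3,4\}$.

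Determining $k_0$ is a purely arithmetic problem. An algorithm for nonnegativity on $\Pi_5$ would already decide whether a plane curve has an integer point, and to our knowledge no such algorithm is known. It also remains open in which degree nonnegativity in a single matrix first becomes undecidable. By Corollary \ref{cor:table} and Theorem \ref{thm:family}, this degree is finite and at least six.

\begin{thebibliography}{ABDR}
\bibitem[ABDR]{ABDR} J. Acevedo, G. Blekherman, S. Debus and C. Riener, \emph{The wonderful geometry of the Vandermonde map}, arXiv:2303.09512.
\bibitem[BPR]{BPR} S. Basu, R. Pollack and M.-F. Roy, \emph{Algorithms in Real Algebraic Geometry}, 2nd ed., Springer, 2006.
\bibitem[BRW]{BRW} G. Blekherman, A. Raymond and F. Wei, \emph{Undecidability of polynomial inequalities in weighted graph homomorphism densities}, Forum Math. Sigma 12 (2024).
\bibitem[DS]{DS} S. Debus and R. Schabert, \emph{Hilbert's 17th problem for symmetric functions: undecidability and a counterexample}, arXiv:2611.16690.
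\bibitem[HN]{HN} H. Hatami and S. Norine, \emph{Undecidability of linear inequalities in graph homomorphism densities}, J. Amer. Math. Soc. 24 (2011), 547--565.
\bibitem[Jin]{Jin} Jin, \emph{Undecidability of unnormalized univariate trace inequalities}, manuscript, AIM Open Applied Problems, problem 559, October 2026. Cited after \cite{DS}.
\bibitem[Jon]{Jones} J. P. Jones, \emph{Universal Diophantine equation}, J. Symbolic Logic 47 (1982), 549--571.
\bibitem[Mat]{Mat} Yu. Matiyasevich, \emph{Hilbert's Tenth Problem}, MIT Press, 1993.
\bibitem[MR]{MR} Yu. Matijasevi\v c and J. Robinson, \emph{Reduction of an arbitrary Diophantine equation to one in 13 unknowns}, Acta Arith. 27 (1975), 521--553.
\bibitem[Mot]{Mot} T. S. Motzkin, \emph{The real solution set of a system of algebraic inequalities is the projection of a hypersurface in one more dimension}, in: Inequalities II, Academic Press, 1970, 251--254.
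\bibitem[Phe]{Phe} T. Pheidas, \emph{An undecidability result for power series rings of positive characteristic}, Proc. Amer. Math. Soc. 99 (1987), 364--366.
\bibitem[Rie]{Rie} C. Riener, \emph{On the degree and half-degree principle for symmetric polynomials}, J. Pure Appl. Algebra 216 (2012), 850--856.
\bibitem[Sun1]{Sun1} Z.-W. Sun, \emph{On Hilbert's tenth problem over the integers with few unknowns}, arXiv:2609.01594.
\bibitem[Sun2]{Sun2} Z.-W. Sun, \emph{27 unknowns for Hilbert's tenth problem over the rationals}, arXiv:2610.20691.
\bibitem[Tim]{Tim} V. Timofte, \emph{On the positivity of symmetric polynomial functions. Part I: General results}, J. Math. Anal. Appl. 284 (2003), 174--190.
\end{thebibliography}
\end{document}
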